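\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\begin{document}

\title{Influence of helicity on anomalous exponents in the extended Kraichnan model: two-loop effects and a selection rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passive advection by an incompressible helical Gaussian flow with finite correlation time is studied by the renormalization group and zero mode methods. The usual anomalous exponents of this model are known to be independent of helicity at two loops. We show that this is a selection rule which other exponents of the model do not obey. The two-loop helical term is found in closed form for all operators built from the gradients of any number of scalars, at any correlation time. It strictly raises every isotropic exponent of this family except those of pure line and pure volume elements. For a single scalar in the rapid-change limit, the leading exponent of order $n\ge3$ in the angular sector $l$ has a two-loop helical term if and only if $l=n+1$. This term is calculated for all $n$. Finally, the helicity independence of the usual exponents is extended to every loop order for the highest power of $n$.
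\end{abstract}

\noindent PACS numbers: 47.27.-i, 47.10.+g, 05.10.Cc

\section{Introduction}

In the inertial range of developed turbulence, structure functions are powers of the distance, with exponents that differ from the dimensional predictions \cite{Frisch}. A basic question about this anomalous scaling is which properties of the flow the exponents depend on. It can be studied systematically for a scalar carried by a prescribed random velocity \cite{FGV}.

In Kraichnan's rapid-change model \cite{Kra} the velocity is Gaussian and white in time. The exponents are then the degrees of zero modes of closed equations for the correlation functions \cite{GK,CFKL,BGK}. Anisotropic modes and a group-theoretic classification were treated to first order in \cite{Arad,MMG}. The field theoretic renormalization group (RG) identifies the same exponents with dimensions of composite operators, and has given them to three loops \cite{AAV,three}. It also applies to a finite correlation time, where one-loop \cite{Ant} and two-loop \cite{AAH} results are known. For frozen flows the leading order has recently been proved rigorously \cite{AZ}. That order is described by Brownian motion on $SL(d)$ \cite{AZ,KOW}.

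Helicity, the correlation between velocity and vorticity, was added to the finite-time model by Chkhetiani \emph{et al} \cite{C1,C2}; see also the review \cite{HHL}. They found that it changes the effective diffusivity but cancels from the two-loop dimensions of the operators $\partial\theta\cdots\partial\theta$. They argued that it cannot act at all in the rapid-change limit, and asked in \cite{C2} whether the cancellation survives in higher orders. For a passive magnetic field the two-loop exponents do depend on helicity \cite{JJ}.

In what follows we show that helicity changes exponents of passive scalars already at two loops, the rapid-change limit included. Section 3 gives the helical term for all gradient operators of several scalars and all correlation times, equation (\ref{main}). The result of \cite{C1,C2} is the case in which a certain matrix has rank one. Section 4 treats the leading exponents of a single scalar in every angular sector of the rapid-change model and finds the helical term (\ref{single}). Section 5 proves a form of the cancellation that holds at every loop order. All statements concern coefficients of the usual RG expansion.

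\section{Field theoretic description of the model}

Consider scalars $\theta^\sigma$, $\sigma=1,2,\dots$, in three dimensions, obeying
\begin{equation}
\partial_t\theta^\sigma+v_i\partial_i\theta^\sigma=\nu_0\triangle\theta^\sigma+f^\sigma .
\end{equation}
The model of \cite{C1} has one such field. The sources act at the integral scale $1/m$. They may be anisotropic and skewed, so that all sectors are excited. The velocity is Gaussian with zero mean and correlator $D_v$ given by
\begin{gather}
\langle v_i(t,\mathbf x)v_j(0,\mathbf 0)\rangle=g_0\nu_0^2\int_{k>m}\frac{d^3k}{4\pi}\,
\frac{P^\rho_{ij}(\mathbf k)}{k^{1+2\varepsilon}}\,
e^{i\mathbf k\cdot\mathbf x-u_0\nu_0k^{2-\eta}|t|},\\
P^\rho_{ij}=P_{ij}+H_{ij},\qquad P_{ij}=\delta_{ij}-\frac{k_ik_j}{k^2},\qquad
H_{ij}=i\rho\,\epsilon_{ijl}\frac{k_l}{k}.
\end{gather}
Here $|\rho|\le1$ measures the helicity. Our $g$ is normalized like the rescaled coupling of \cite{C1}. Apart from source terms, the action is
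\begin{equation}
S=\sum_\sigma\theta'^\sigma[-\partial_t+\nu_0\triangle-v_i\partial_i]\theta^\sigma-\mathbf vD_v^{-1}\mathbf v/2 .
\end{equation}

Closed scalar loops vanish, so the renormalization does not depend on the number of scalars. We use the following facts from \cite{Ant,AAH,C1}. The only counterterm renormalizes the diffusivity, and
\begin{equation}
\beta_g=g(-2\varepsilon+2\gamma_\nu),\qquad \beta_u=u(-\eta+\gamma_\nu),\qquad
\gamma_\nu=\frac{2g}{3(1+u)}+O(g^2).
\end{equation}
There are three nontrivial regimes. For $\eta=\varepsilon$ there is a line of fixed points labelled by $u$. For $\eta<\varepsilon$ the flow is effectively frozen ($u=0$). For $\varepsilon<\eta<2\varepsilon$ it is effectively white in time ($u=\infty$). The fixed-point value $\xi=\gamma_\nu^*$ is known exactly: $\xi=\varepsilon$ in the first two regimes and $\xi=2\varepsilon-\eta$ in the third. We use $\xi$ as the expansion parameter, so that
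\begin{equation}
g_*=\tfrac32(1+u)\,\xi+O(\xi^2). \label{gstar}
\end{equation}

The objects of interest are the equal-time structure functions
\begin{equation}
\Big\langle\prod_{a=1}^n\delta_{\mathbf r_a}\theta^{\sigma_a}\Big\rangle,\qquad
\delta_{\mathbf r}\theta=\theta(t,\mathbf x+\mathbf r)-\theta(t,\mathbf x). \label{sf}
\end{equation}
In the inertial range they are sums of terms with definite angular momentum $l$, each homogeneous of some degree $\zeta$ in the $\mathbf r_a$. The operator product expansion gives $\zeta=n(1-\xi/2)+\Delta$, where $\Delta$ is the critical dimension of a composite operator.

\section{Renormalization group analysis}

\subsection{Gradient operators}

The operators with fewest derivatives are the homogeneous polynomials $F$ of degree $n$ in the vectors $\mathbf G^\sigma=\nabla\theta^\sigma$. Each external scalar leg of a graph carries a derivative, so by power counting these operators mix only among themselves. On them act the generators of $GL(3)$,
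\begin{equation}
M_{ai}=\sum_\sigma G^\sigma_i\,\frac{\partial}{\partial G^\sigma_a}.
\end{equation}
The combinations $M_{ia}-M_{ai}$ generate rotations. Colons will denote normal ordering, with all derivatives placed on the right.

The polynomials split into irreducible representations labelled by Young diagrams $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $n$ boxes. The same diagram describes their symmetry in the labels $\sigma$. The line, area and volume elements
\[
|\mathbf G^1|^j,\qquad |\mathbf G^1\times\mathbf G^2|^j,\qquad [\mathbf G^1\cdot(\mathbf G^2\times\mathbf G^3)]^j
\]
with even $j$ belong to $(j,0,0)$, $(j,j,0)$ and $(j,j,j)$. Only the first type was considered in \cite{AAH,C1,C2}.

For every gradient operator of definite dimension and every $0\le u\le\infty$ we shall obtain
\begin{equation}
\zeta(\rho)-\zeta(0)=h(u)\,\mathcal Q\,\rho^2\xi^2+O(\xi^3). \label{main}
\end{equation}
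Here $\mathcal Q$ is the eigenvalue of $\no{Q(M)}$, where
\begin{equation}
Q(M)=\tr M\,\tr A+3\det M-4\tr(M^TA) \label{Q}
\end{equation}
and $A$ is the adjugate matrix of $M$. The function $h$ is
\begin{gather}
h(u)=\frac{3\pi}{80(1-u)^2}\left[u^2I\Big(\frac12\Big)-2u\,I\Big(\frac1{\sqrt{2(1+u)}}\Big)+I\Big(\frac1{1+u}\Big)\right],\label{h}\\
I(\kappa)=\kappa\int_0^1\frac{y^2(1-y^2)\,dy}{\sqrt{1-\kappa^2y^2}} .\nonumber
\end{gather}

\subsection{Two-loop graphs}

To find the counterterms it is enough to take uniform external gradients. Put $\theta^\sigma=G_i^\sigma(x_i+\chi_i)$, where
\begin{equation}
\partial_t\chi_i+v_j\partial_j\chi_i-\nu_0\triangle\chi_i=-v_i . \label{chi}
\end{equation}
Taylor's formula expresses the mean of any operator through the cumulants of $\nabla\chi$:
\begin{equation}
\langle F(\nabla\theta)\rangle=\no{\exp\sum_{j\ge2}\frac1{j!}\big\langle(M_{ai}\partial_a\chi_i)^j\big\rangle_c}F(\mathbf G).\label{cum}
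\end{equation}
Let $\Gamma$ be minus the matrix of anomalous dimensions. It is the coefficient of $\ln(\Lambda/m)$ in (\ref{cum}) after subtraction of subdivergences, $\Lambda$ being an ultraviolet cutoff. The exponents are the eigenvalues of $n-\Gamma$ at the fixed point.

Space inversion leaves $\partial_a\chi_i(0)$ unchanged and reverses $\rho$, so the cumulants are even in $\rho$. Hence one-loop graphs and counterterms do not contain $\rho$, and the $g^2\rho^2$ terms need no subtractions. Their contribution to $\Gamma$ is the coefficient of the overall logarithm at $\varepsilon=\eta=0$. Only $j=2$ and $j=3$ occur at this order. We put $\nu=1$ and write $\chi^{(k)}$ for the term of order $k$ in $\mathbf v$.

\emph{Second cumulant.} The symmetric part of the spectrum of $\chi$ at wave vector $\mathbf K$ has a transverse and a longitudinal component. The antisymmetric part is odd in $\mathbf K$ and drops out of $\langle\partial_a\chi_i\partial_b\chi_j\rangle$.

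Since $\partial_i\chi_i^{(1)}=0$, the longitudinal component starts at order $g^2$, with the correlator of $\partial_i\chi^{(2)}_i$. In Fourier space this field is proportional to $(\mathbf k\cdot\mathbf v(\mathbf q))(\mathbf q\cdot\mathbf v(\mathbf k))$, where $\mathbf k+\mathbf q=\mathbf K$. Both Wick pairings contain only $q_iP^\rho_{ij}(\mathbf k)q_j$ and $k_iP^\rho_{ij}(\mathbf q)k_j$, from which $H$ drops out. The terms of orders $g$ and $g^2\rho^2$ in the spectrum are therefore transverse.

Their size is fixed by multiplying (\ref{chi}) by $\chi_i$ and averaging:
\[
\langle\partial_a\chi_i\partial_a\chi_i\rangle=-\langle v_i\chi_i\rangle=3\,\delta\nu ,
\]
where $\delta\nu$ is the correction to the diffusivity. (At leading order this use of incompressibility and energy balance is known; see \cite{AZ}.) Thus, in both orders,
\begin{equation}
\langle\partial_a\chi_i\partial_b\chi_j\rangle=\frac{\delta\nu}{10}\,(4\delta_{ab}\delta_{ij}-\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi}).
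\end{equation}
It follows that
\begin{gather}
\Gamma=\gamma_\nu\Gamma_1+g^2\Gamma_2(u)+g^2\rho^2\Gamma_H(u)+O(g^3),\label{Gam}\\
\Gamma_1=\tfrac1{20}\no{4\tr MM^T-(\tr M)^2-\tr M^2},\nonumber
\end{gather}
where $\Gamma_2$ does not depend on $\rho$, and $\Gamma_H$ comes from the third cumulant alone. At the fixed point $\gamma_\nu=\xi$ exactly, so helicity disappears from the first term. As $\Gamma_1$ does not contain $u$, it is immaterial at this order whether $u$ or the bare parameters are held fixed when $\rho$ is varied.

\emph{Third cumulant.} At order $g^2$ one factor is $\chi^{(2)}$ and two are $\chi^{(1)}$. The three choices and two pairings cancel $3!$, which leaves
\begin{equation}
g^2\int\frac{d^3k\,d^3q}{(4\pi)^2\,kq}\;T\,K_ak_bq_c\;k_lP^\rho_{lr}(\mathbf q)\,P^\rho_{ij}(\mathbf k)\,M_{ai}M_{bj}M_{cr}. \label{third}
\end{equation}
The time integrations are contained in
\[
T=\int_0^\infty\! dt\,dt'ds\,ds'\;e^{-K^2t-k^2(t'+s)-q^2s'-uk^2|t+t'-s|-uq^2|t-s'|}.
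\]
They are done with the formula
\[
\int_0^\infty ds\,e^{-s-u|t-s|}=\frac{2ue^{-t}-(1+u)e^{-ut}}{u^2-1},
\]
which gives
\begin{equation}
T=\frac1{(u^2-1)^2k^4q^2}\sum_{\alpha,\beta}\frac{c_\alpha c_\beta\,\beta}{\alpha k^2+\beta q^2+2\mathbf k\cdot\mathbf q}. \label{T}
\end{equation}
Here $\alpha$ and $\beta$ take the values $2$ and $1+u$, with $c_2=u$ and $c_{1+u}=-1$.

Put $\mathbf p=\mathbf k\times\mathbf q$. Then $k_lH_{lr}(\mathbf q)H_{ij}(\mathbf k)=\rho^2p_r\epsilon_{ijl}k_l/kq$. The tensor structure in the helical part of (\ref{third}) is therefore
\[
(\mathbf qM\mathbf p)\;\mathbf k\cdot(M^T\mathbf q\times M^T\mathbf k)=-(\mathbf qM\mathbf p)(\mathbf kA\mathbf p).
\]
Averaging over rigid rotations of the pair $\mathbf k,\mathbf q$ by means of
\[
\overline{k_iq_jp_lp_r}=\frac{(\mathbf k\cdot\mathbf q)\,p^2}{30}\,(4\delta_{ij}\delta_{lr}-\delta_{il}\delta_{jr}-\delta_{ir}\delta_{jl})
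\]
turns it into $(\mathbf k\cdot\mathbf q)\,p^2Q(M)/30$.

Let $x=q/k$ and let $y$ be the cosine of the angle between $\mathbf k$ and $\mathbf q$. The cutoffs are isotropic, so we integrate over $y$ first. Each term of (\ref{T}) multiplies $\ln(\Lambda/m)$ by
\begin{align}
&\beta\int_0^\infty x\,dx\int_{-1}^1\frac{dy}2\,\frac{y(1-y^2)}{\alpha+\beta x^2+2xy}\nonumber\\
&\quad=-2\beta\int_0^1dy\,y^2(1-y^2)\int_0^\infty\frac{x^2\,dx}{(\alpha+\beta x^2)^2-4x^2y^2}
=-\frac\pi2\,I\Big(\frac1{\sqrt{\alpha\beta}}\Big).
\end{align}
The last integral converges absolutely, which confirms the absence of subdivergences. Hence
\begin{equation}
\Gamma_H=-\frac{\pi}{60(u^2-1)^2}\sum_{\alpha,\beta}c_\alpha c_\beta\,I\Big(\frac1{\sqrt{\alpha\beta}}\Big)\no{Q(M)} .
\end{equation}
With (\ref{gstar}) this gives $g_*^2\Gamma_H=-h(u)\,\xi^2\no{Q(M)}$.

The matrices in (\ref{Gam}) are rotation-invariant polynomials in $M$ of degree at most three. Such polynomials are generated by the three Casimir operators of $GL(3)$, the squared angular momentum, and one further cubic invariant. The first four commute with every invariant. So $\Gamma_1$, $\Gamma_2$ and $\Gamma_H$ commute, their eigenvalues add, and (\ref{main}) follows.

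\subsection{Sign and eigenvalues}

The function $h$ never vanishes. Indeed, $I(\kappa)=\sum_{j\ge0}i_j\kappa^{2j+1}$ with $i_j>0$, and therefore
\begin{equation}
h(u)=\frac{3\pi}{80}\sum_{j\ge0}i_j\left[\frac{u\,2^{-j-1/2}-(1+u)^{-j-1/2}}{u-1}\right]^2>0 .
\end{equation}
The point $u=1$ is regular. In the frozen and rapid-change limits
\begin{equation}
h(0)=\frac{3\pi^2}{1280},\qquad h(\infty)=\frac{\pi(15\sqrt3-8\pi)}{320}.
\end{equation}

For one scalar the matrix $M$ under the colons has rank one. Then $A=0$ and $Q=0$, which is the cancellation found in \cite{C1,C2}.

For general $\lambda$ we use the eigenvalues of the Capelli operators \cite{HU}:
\begin{align*}
e_2&=\no{\tr A}=(\lambda_1+1)(\lambda_2+\lambda_3)+(\lambda_2+1)\lambda_3,\\
e_3&=\no{\det M}=(\lambda_1+2)(\lambda_2+1)\lambda_3 .
\end{align*}
We also have $\no{\tr M\tr A}=(n-2)e_2$. A single Wick contraction gives $\no{A_{ia}}M_{ai}=3e_3-2e_2$ and $\no{A_{ia}}M_{ia}=\no{\tr M^TA}$. Therefore
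\begin{equation}
\no{Q}=(n+6)e_2-9e_3-4B,\qquad B=\no{A_{ia}}(M_{ia}-M_{ai}). \label{Qop}
\end{equation}
Up to Casimir terms and normalization, $B$ is the operator of Bargmann and Moshinsky \cite{BM}. It ends with a rotation generator, so it vanishes for $l=0$.

An isotropic operator exists, and is unique, when $\mu_1=\lambda_1-\lambda_2$ and $\mu_2=\lambda_2-\lambda_3$ are both even \cite{Ell}. For it, (\ref{Qop}) becomes
\begin{equation}
\begin{split}
\mathcal Q={}&2\lambda_3(\mu_1^2+\mu_1\mu_2+\mu_2^2+3\mu_1+3\mu_2)\\
&+\mu_2(\mu_1+\mu_2+1)(\mu_1+2\mu_2+6).
\end{split}
\end{equation}
This is zero for $\lambda=(n,0,0)$ and $\lambda=(j,j,j)$, and positive in all other cases. Helicity thus raises all the remaining isotropic exponents, at every correlation time. The zero at $(1,1,1)$ is a check, because a Jacobian is a total derivative and its mean cannot be renormalized.

The simplest observable example is
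\[
\big\langle(\delta_{\mathbf r}\theta^1\delta_{\mathbf r'}\theta^2-\delta_{\mathbf r'}\theta^1\delta_{\mathbf r}\theta^2)^j\big\rangle ,\qquad j\ \text{even}.
\]
The operator product expansion preserves the symmetry in $\sigma$, so the leading isotropic operator is $|\nabla\theta^1\times\nabla\theta^2|^j$. The one-loop eigenvalues are $\Gamma_1=[n(n+3)-3e_2-2l(l+1)]/10$. For this observable $\zeta=2j-j(j+3)\xi/10+O(\xi^2)$, and
\begin{equation}
\zeta(\rho)-\zeta(0)=2j(j+1)(j+3)\,h(u)\,\rho^2\xi^2+O(\xi^3).
\end{equation}
At fourth order ($j=2$) the shift is about $0.50\,\rho^2\xi^2$ in the rapid-change limit and $1.39\,\rho^2\xi^2$ in the frozen limit.

\section{Single scalar in the rapid-change limit}

For one scalar the gradient operators cover only $l=n,n-2,\dots$. We now treat all sectors of (\ref{sf}) for $u=\infty$ and $n\ge3$. The leading exponent has no $\rho^2\xi^2$ term unless $l=n+1$. In that sector $\zeta=n+2+O(\xi)$, and
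\begin{equation}
\zeta(\rho)-\zeta(0)=-\frac{\pi(81\sqrt3-44\pi)}{840}\,n(n+2)\,\rho^2\xi^2+O(\xi^3). \label{single}
\end{equation}
The numerical factor is about $-0.00773$.

\subsection{Perturbation of the zero modes}

Let $a,b,c,d$ now label points, with $\mathbf r_{ab}=\mathbf x_a-\mathbf x_b$. The exponents are the degrees of symmetric, translation-invariant zero modes of \cite{GK,BGK}
\[
\mathcal M=-\sum_{a\ne b}d_{ij}(\mathbf r_{ab})\,\partial_{ai}\partial_{bj},\qquad
d_{ij}(\mathbf r)=\frac{3\xi}2\int\frac{d^3k}{4\pi}\,\frac{P^\rho_{ij}(\mathbf k)}{k^{3+\xi}}\,(1-e^{i\mathbf k\cdot\mathbf r}).
\]
The amplitude is irrelevant and is chosen so that $d_{ij}\to\delta_{ij}$ as $\xi\to0$. The helical part of $d_{ij}$ is $\frac{3\pi}8\rho\xi\,\epsilon_{ijl}r_l/r+O(\xi^2)$. Thus
\begin{equation}
\mathcal M=\triangle+\xi V-\frac{3\pi}4\rho\xi\,\mathcal H+O(\xi^2),\qquad
\mathcal H=\sum_{a<b}\frac{\mathbf r_{ab}}{r_{ab}}\cdot(\nabla_a\times\nabla_b),
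\end{equation}
where $\triangle$ is the Laplacian in all coordinates and $V$ is independent of $\rho$. The operator $\mathcal H$ annihilates translation-invariant functions of two points, but it acts nontrivially for $n\ge3$.

At $\xi=0$ a zero mode is a harmonic polynomial $Z_0$ of some degree $N$. By inversion symmetry no term linear in $\rho$ enters the exponents. To find the $\rho^2\xi^2$ term we solve $\triangle Z_1=\mathcal HZ_0$ and then $\triangle Z_2=\mathcal HZ_1$. The function $\mathcal HZ_0$ has parity $(-1)^{N+1}$, so there is a unique homogeneous $Z_1$ of that parity. The function $Z_2$ contains a term $(\mathcal KZ_0)\ln R$, where $R^2=\sum_a x_a^2$. The helical term in the matrix of exponents is then
\begin{equation}
\delta\zeta=\frac{9\pi^2}{16}\rho^2\xi^2\,\mathcal K,\qquad \mathcal KZ_0=\Pi\,\mathcal HZ_1. \label{K}
\end{equation}

Here $\Pi\Phi$ is the coefficient of $\ln R$ in $\triangle^{-1}\Phi$, for $\Phi$ homogeneous of degree $N-2$. It equals the term of degree $N$ in the Taylor series of $e^{\triangle/2}\Phi$. To see this, let $Y$ be a harmonic polynomial of degree $N$, and let $\langle\cdot\rangle_G$ be the standard Gaussian average in $3n$ variables. We have
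\[
\triangle(Y\ln R)=\frac{(2N+3n-2)\,Y}{R^2},\qquad
\Big\langle \frac{|Y|^2}{R^2}\Big\rangle_G=\frac{\langle|Y|^2\rangle_G}{2N+3n-2}.
\]
So $\Pi\Phi$ is fixed by $\langle\bar Y\,\Pi\Phi\rangle_G=\langle\bar Y\Phi\rangle_G=\bar Y(\partial)\,e^{\triangle/2}\Phi|_0$. By homogeneity, the Taylor term of degree $N-2$ in $e^{\tau\triangle/2}\Phi$ does not depend on $\tau$. The heat equation then shows that the term of degree $N$ is harmonic, which proves the claim.

A function is called reducible if it is a sum of terms each independent of some point. Such functions drop out of (\ref{sf}). The maps $\mathcal H$, $\triangle^{-1}$ and $\Pi$ preserve independence of a point, so we may calculate modulo reducible terms. Harmonic homogeneous factors that depend on separate orthogonal coordinates pass through $\Pi$ unchanged.

\subsection{Sectors without a helical term}

An irreducible polynomial has $N\ge n$ and $N\ge l$. Put $\mathbf z=(1,i,0)$, $t_a=\mathbf z\cdot\mathbf x_a$ and $t_{ab}=t_a-t_b$. There are three cases.

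(i) \emph{$l=n,n-2,\dots$.} The lowest modes have $N=n$ and are combinations of products $\prod_a\mathbf G\cdot\mathbf x_a$. All gradients are parallel, so $\mathcal HZ_0=0$.

(ii) \emph{$l\ge n+2$.} A mode with $N=l$ has a highest-weight component that depends on the $t_a$ only, so again $\mathcal HZ_0=0$. These modes are dual to the multiples of $\prod_ap_a$ among symmetric polynomials in $p_1,\dots,p_n$ taken modulo $\sum_ap_a$. For $n\ge3$ such multiples exist in every degree $l\ge n+2$. They do not exist in degree $n+1$.

(iii) \emph{$l=n-1,n-3,\dots$.} The lowest modes have $N=n+1$. They belong to the $GL(3)$ representation $(n-1,2,0)$, which contains these values of $l$ \cite{Ell}. It is generated by the squared projected area of a triangle times a linear factor for each other point, symmetrized and made harmonic by reducible terms.

Any symmetric polynomial of degree $n+1$ is, modulo reducible terms, a combination of $\sum_a(\mathbf x_aS\mathbf x_a)\prod_{c\ne a}\mathbf G\cdot\mathbf x_c$ with symmetric $S$. Define the symmetric traceless matrix $W$ by $\mathbf rW\mathbf r=\mathbf r\cdot(\mathbf G\times S\mathbf r)$. Then
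\[
Z_1\propto\sum_{a<b}f(\mathbf r_{ab})\prod_{c\ne a,b}\mathbf G\cdot\mathbf x_c,\qquad f(\mathbf r)=r\,(\mathbf rW\mathbf r).
\]
A term of $\mathcal H$ acts on a term of $Z_1$ only if they share exactly one point. Apart from the factors of the other $n-3$ points, the result is proportional to $\mathbf G\cdot\mathbf D\,[f(\mathbf r)\,r']$. Here $\mathbf r=\mathbf r_{ab}$, $\mathbf r'=\mathbf r_{ac}$ and $\mathbf D=\nabla_{\mathbf r}\times\nabla_{\mathbf r'}$.

Applying $\Pi$ and summing over permutations of $a,b,c$ gives a symmetric quartic polynomial in $\mathbf r,\mathbf r'$. Its component of $GL(3)$ type $(3,1)$ vanishes by permutation symmetry. Its component of type $(4)$ is a sum over pairs and so is reducible. The component of type $(2,2)$ is extracted by $D_iD_j$, so it is determined by $\langle D_iD_jD_k[f(\mathbf r)r']\rangle_G$. This is a symmetric tensor of rank three, linear in $W$ and covariant under rotations. Such tensors contain only spins 1 and 3, whereas $W$ has spin 2. The tensor is therefore zero, and $\mathcal K=0$.

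\subsection{The sector $l=n+1$}

By (ii), $N\ge n+2$ in this sector. For $N=n+2$ the highest-weight component has the form $Z_0=\sum_aw_af_a(t)$, where $w_a$ is the third coordinate of $\mathbf x_a$. Such a polynomial is automatically harmonic. Modulo reducible terms,
\[
f_a=\Big(\prod_{c\ne a}t_c\Big)\Big[\alpha_1t_a^2+\alpha_2t_a\sum_ct_c+\alpha_3\sum_ct_c^2+\alpha_4\sum_{c<d}t_ct_d\Big],
\]
with all sums avoiding $a$. The highest-weight condition is $\sum_at_af_a=0$, and translation invariance requires $\sum_af_a=0$. They give
\[
\alpha_1+(n-1)\alpha_3=0,\qquad 2\alpha_2+(n-2)\alpha_4=0,\qquad \alpha_1+(n-1)\alpha_2=0 .
\]
The solution is unique up to a factor, and we take $\alpha_4=2$. It is realized by
\begin{equation}
Z_0=\sum_{a<b<c}L_{abc}\,t_{ab}t_{bc}t_{ca}\prod_{d\ne a,b,c}t_d,\qquad
L_{abc}=w_at_{bc}+w_bt_{ca}+w_ct_{ab}. \label{Z0}
\end{equation}
Replacing $t_d$ by $t_d-\bar t$, with $\bar t=(t_a+t_b+t_c)/3$, makes (\ref{Z0}) translation invariant and changes only reducible terms. So there is exactly one leading mode.

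Since $\mathbf z\times(0,0,1)=i\mathbf z$, we have
\begin{gather*}
\nabla_a\times\nabla_bZ_0=i\mathbf z\Big(\frac{\partial f_b}{\partial t_a}-\frac{\partial f_a}{\partial t_b}\Big)=i(n+2)\,\mathbf z\,t_{ab}\Psi_{ab},\\
\Psi_{ab}=\Big(\prod_{c\ne a,b}t_c\Big)\sum_{c\ne a,b}(t_c-t_a-t_b).
\end{gather*}
The identity $\triangle(r_{ab}t_{ab}^2\Psi_{ab})=12\,t_{ab}^2\Psi_{ab}/r_{ab}$ gives
\[
Z_1=\frac{i(n+2)}{12}\sum_{a<b}r_{ab}\,t_{ab}^2\,\Psi_{ab}.
\]
Again only terms of $\mathcal H$ sharing one point with the pair contribute. Using $i\mathbf z\cdot(\mathbf r_{ac}\times\mathbf r_{ab})=L_{abc}$, we get a sum over ordered triples:
\begin{equation}
\mathcal HZ_1=\frac{n+2}{12}\sum_{(a,b,c)}\frac{L_{abc}t_{ab}^2}{r_{ab}r_{ac}}
\Big[\frac n3(2t_c-t_a-t_b)+\sum_d(t_d-2\bar t)\Big]\prod_dt_d . \label{HZ1}
\end{equation}
The index $d$ avoids $a,b,c$.

It remains to apply $\Pi$. Put $\mathbf X=\mathbf r_{ab}/\sqrt2$ and $\mathbf X'=\mathbf r_{ca}/\sqrt2$. Under $\langle\cdot\rangle_G$ their components have unit variance and correlation $-1/2$. Let $x=\mathbf z\cdot\mathbf X$ and $x'=\mathbf z\cdot\mathbf X'$. We write
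\[
\frac1X=\frac1{\sqrt{2\pi}}\int_0^\infty \frac{ds}{\sqrt s}\,e^{-sX^2/2},
\]
and likewise for $X'$. For any polynomial $C$, the product $L_{abc}C(x,x')$ has no Wick self-contractions. Completing the square therefore gives, for homogeneous $C$,
\begin{gather}
\Pi\,\frac{L_{abc}\,C(x,x')}{XX'}=\frac{L_{abc}}{2\pi}\int_0^\infty\!\!\int_0^\infty\frac{ds\,ds'}{\sqrt{ss'}}\,\frac{C(\tilde x,\tilde x')}{U^{5/2}},\label{proj}\\
U=1+s+s'+\tfrac34ss',\quad
\tilde x=\frac{(1+s')x+s'x'/2}{U},\quad \tilde x'=\frac{(1+s)x'+sx/2}{U}.\nonumber
\end{gather}
One factor $1/U$ comes from the linear substitution in $L_{abc}$, and $U^{-3/2}$ is the Gaussian normalization.

As $L_{abc}$ is antisymmetric, the sum over permutations keeps only the antisymmetric part of $C(\tilde x,\tilde x')$. There is no antisymmetric quadratic, so the second term in the bracket of (\ref{HZ1}) drops out. In the first term,
\[
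\frac{t_{ab}^2(2t_c-t_a-t_b)}{r_{ab}r_{ac}}=2\sqrt2\,\frac{x^2(x'+x/2)}{XX'},\qquad
t_{ab}t_{bc}t_{ca}=-2\sqrt2\,xx'(x+x').
\]
The antisymmetric part of a real cubic is $-xx'(x+x')$ times the real part of its value at $(x,x')=(1,e^{2\pi i/3})$. Indeed, at this point $-xx'(x+x')=1$, the symmetric cubic is imaginary, and the multiples of $x^2+xx'+x'^2$ vanish. At the same point
\[
\operatorname{Re}\,\tilde x^2(\tilde x'+\tilde x/2)=-\frac{3s'}{8U^3}\Big[1+\frac{s'}2+2s\Big(1+\frac{3s'}4\Big)\Big].
\]
This expression has a fixed sign, so $\mathcal K\neq0$.

The integral over $s$ is a beta function. After the substitution $y^2=s'/(1+s')$ we find
\begin{align*}
\int_0^\infty\!\!\int_0^\infty\frac{ds\,ds'}{\sqrt{ss'}}\,\frac{s'[1+s'/2+2s(1+3s'/4)]}{U^{11/2}}
&=\frac{64}{315}\int_0^\infty\frac{\sqrt{s'}\,(5+3s')\,ds'}{\sqrt{1+3s'/4}\,(1+s')^5}\\
&=\frac{128}{315}\,J,
\end{align*}
where
\begin{equation}
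J=\int_0^1\frac{y^2(5-2y^2)(1-y^2)^2}{\sqrt{1-y^2/4}}\,dy=\frac{81\sqrt3-44\pi}6 .
\end{equation}
The last value follows from $J_0=\pi/3$ and $jJ_j=(4j-2)J_{j-1}-\sqrt3$ for the moments $J_j=\int_0^1y^{2j}(1-y^2/4)^{-1/2}dy$. Collecting the factors, including six permutations, we obtain
\[
\mathcal K=\frac{n(n+2)}{36}\cdot\frac6{2\pi}\cdot\Big(-\frac38\Big)\cdot\frac{128J}{315}=-\frac{4J}{315\pi}\,n(n+2).
\]
Substitution into (\ref{K}) gives (\ref{single}).

The method also checks section 3 independently. For three different scalars take $Z_0=\prod_a\mathbf G^a\cdot\mathbf x_a$ with orthonormal $\mathbf G^a$. Then
\[
Z_1=\frac18\sum_{a<b}r_{ab}\,[\mathbf r_{ab}\cdot(\mathbf G^a\times\mathbf G^b)]\,\mathbf G^c\cdot\mathbf x_c .
\]
Each of the six terms of $\mathcal HZ_1$ contributes $-I(1/2)/(15\pi)$ to the diagonal element of $\mathcal K$. By (\ref{K}) the total is $-6h(\infty)\rho^2\xi^2$. This agrees with (\ref{main}), since $M_{11}M_{22}M_{33}$ has coefficient $-6$ in (\ref{Q}).

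\section{Higher orders of perturbation theory}

Let us return to the usual dimensions $\Delta_{nl}=\sum_k\Delta^{(k)}_{nl}\xi^k$ of the gradient operators of one scalar, for any $u$. We show that, at fixed $l$ and for every $k$, the coefficient $\Delta_{nl}^{(k)}$ is a polynomial in $n$ of degree at most $k+1$ whose $n^{k+1}$ term is independent of $\rho$. The argument is a perturbative version of the saddle-point approach to large $n$ \cite{Chertkov,BL}.

Impose a unit gradient $\mathbf G$. The operator is $F_{nl}=|\nabla\theta|^nP_l(\cos\vartheta)$, where $\vartheta$ is the angle between $\nabla\theta$ and $\mathbf G$. Write its value at the origin as $e^{n\phi+\psi}$, with $\phi=\ln|\nabla\theta|$ and $\psi=\ln P_l$. Both are power series in $\mathbf v$ without constant term.

The order $g^k$ of $\ln\langle F_{nl}\rangle$ is a sum of connected graphs in which $k$ velocity lines join vertices $n\phi$ and $\psi$. There are at most $k+1$ vertices. The power $n^{k+1}$ comes only from trees with vertices $n\phi$. The sum $W$ of these trees is given by the stationary point:
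\begin{equation}
\frac{\partial W}{\partial n}=\phi[\mathbf v],\qquad \mathbf v=nD_v\frac{\delta\phi}{\delta\mathbf v}, \label{tree}
\end{equation}
where the second equation is solved by iteration.

Consider fields that are symmetric about the axis through the origin along $\mathbf G$. Split such a field into a meridional part $\mathbf v^p$ and a swirl $\mathbf v^s$. These are even and odd, respectively, under reflection in a plane containing the axis. The scalar is axisymmetric order by order, so $\mathbf v^s\cdot\nabla\theta=0$ and $\phi[\mathbf v]=\phi[\mathbf v^p]$.

The functional $\phi$ is invariant under rotations about the axis. Hence $\delta\phi/\delta\mathbf v$ is axisymmetric and is determined by axisymmetric variations. It therefore has no swirl and depends only on $\mathbf v^p$. In particular, the iteration of (\ref{tree}) stays axisymmetric.

The part of $D_v$ containing $P_{ij}$ commutes with reflections, and the part containing $H_{ij}$ anticommutes with them. Helicity thus produces only swirl, and
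\[
\mathbf v^p=n\,D_v|_{\rho=0}\;\frac{\delta\phi}{\delta\mathbf v}[\mathbf v^p].
\]
This equation is closed and does not contain $\rho$. So $W$ is independent of $\rho$ in every order.

The renormalization constant $Z_{nl}$ is fixed by making $\ln\langle F_{nl}\rangle-\ln Z_{nl}$ finite. Passing from bare to renormalized parameters adds powers of $g$ but no powers of $n$. The terms $g^kn^{k+1}$ of $\ln Z_{nl}$ are therefore the divergent parts of the trees. For the same reason only the lowest terms of $\beta_g$, $\beta_u$ and $g_*$ contribute to the coefficient of $n^{k+1}\xi^k$ in $\Delta_{nl}$. None of these contains $\rho$. We conclude that
\begin{equation}
\Delta_{nl}^{(k)}(\rho)-\Delta_{nl}^{(k)}(0)=O(n^k)\qquad\text{for every }k .
\end{equation}
Equivalently, the limit of $\xi\Delta_{nl}$ as $\xi\to0$ at fixed $n\xi$ is independent of helicity to all orders in $n\xi$.

\section{Conclusion}

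The two-loop cancellation found by Chkhetiani \emph{et al} has two causes. The energy balance removes helicity from the graphs that involve two scalar factors. The graph with three factors vanishes when all external gradients are parallel. Once they are not parallel, helicity changes the exponents at order $\rho^2\xi^2$.

We have calculated this change for all gradient operators of several scalars at any correlation time, and for the leading exponents of one scalar in all sectors of the rapid-change model. Helicity is therefore a parameter on which anomalous scaling depends, even for a velocity that is white in time. For the usual exponents of one scalar, axial symmetry protects the highest power of $n$ at every loop order.

The argument of section 5 says nothing about the lower powers of $n$. Equation (\ref{single}) has been derived only for $u=\infty$. At finite $u$ the velocity ensemble is not Galilean invariant, so operators with extra derivatives mix with operators containing $\mathbf v$, and we have not calculated this mixing.

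\end{document}
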